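# A sharp threshold for exponential forgetting of the extended Kalman–Bucy filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Moral, Kurtzmann and Tugaut proved that the extended Kalman–Bucy filter forgets its initial condition when the signal is contractive and weakly nonlinear and the sensor is isotropic and weak. For isotropic noise and isotropic sensors of every strength, we determine how much nonlinearity is compatible with forgetting. The answer is sharp up to an absolute constant in dimension one, and up to a factor $O(\sqrt d)$ in dimension $d$. Sharpness comes from a fully observed scalar Langevin model with a strongly convex potential in which, almost surely, two filters do not merge. We also extend the original theorem to arbitrary sensor matrices, with a better rate and all moments, and we prove forgetting for a class of unstable signals.

## 1. Introduction

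### 1.1 Setting

Consider
$$dX_t=A(X_t)\,dt+R^{1/2}dW_t,\qquad dY_t=BX_t\,dt+dV_t .$$
Here $X_t\in\mathbb R^d$ and $R>0$. The Brownian motions $W,V$ and the Gaussian vector $X_0$ are independent, and they generate the filtration $(\mathcal G_t)$. A general observation noise covariance can be absorbed into $B$. Put
$$S=B^\top B,\qquad \rho=\|S\|>0,\qquad r=\|R\|,\qquad \tau=\operatorname{tr}R .$$
We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Throughout, the Jacobian $J=\partial A$ satisfies $\|J(x)-J(y)\|\le\kappa|x-y|$ for some $\kappa>0$. The signal is *contractive* if, for some $\lambda>0$,
$$J(x)+J(x)^\top\le-2\lambda I\quad\text{for all }x. \tag{C}$$

The extended Kalman–Bucy filter (EKF) is
$$dx_t=A(x_t)dt+P_tB^\top(dY_t-Bx_tdt),\qquad \dot P_t=J(x_t)P_t+P_tJ(x_t)^\top+R-P_tSP_t ,$$
with deterministic initial data $x_0$ and $P_0\ge0$. For two solutions driven by the same observations, set
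$$\Delta_t=|\check x_t-x_t|^2+\|\check P_t-P_t\|_F^2 .$$

We say that the EKF **forgets exponentially** if, for every pair of initial conditions,
$$\limsup_{t\to\infty}t^{-1}\log\Delta_t<0\ \text{ a.s.},\qquad \limsup_{t\to\infty}t^{-1}\log\mathbb E\Delta_t^q<0\ \text{ for every }q>0 .$$
We also consider the quantitative estimate
$$\mathbb E[\Delta_t^q\mid\mathcal G_s]^{1/q}\le Z_s\exp(-\Lambda(t-s))\,\Delta_s,\qquad t\ge s\ge t_0. \tag{1}$$
Since $\Delta_s$ is a function of the observations, (1) can be conditioned further on them.

### 1.2 Previous results

Put $\omega=\sqrt{\rho/(2\lambda)}$. Del Moral, Kurtzmann and Tugaut [1, Theorem 1.2] assume (C), $S=\rho I$, and
$$\kappa\tau<2\lambda^2,\qquad \omega<\frac12,\qquad 4\exp(1)\,\omega\,\frac\tau\lambda\Big(1+\frac{\rho\tau}{2\lambda^2}\Big)<1 . \tag{2}$$
In their notation, $\lambda_{\partial A}=2\lambda$ and $\lambda_A=\lambda$. They obtain an estimate of the form (1) for $q=1/(4\omega)$ and every rate below
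$$\Lambda_{\rm DKT}=2\lambda-\kappa\tau/\lambda-2\lambda\omega\,(1-\tfrac34\omega).$$
Condition (2) forces $\rho\tau<\lambda^2/10$, so it excludes precise sensors even for linear drifts. The authors suggest that their conditions can be relaxed. Their companion paper on ensemble filters [2] also assumes (C) and $S=\rho I$.

Other results on the nonlinear EKF concern its estimation error.

- Karvonen, Bonnabel, Moulines and Särkkä [3] extend the error bounds of [1]. They assume that $P_t$ is bounded and that $J(x)-P_tS$ has uniformly negative logarithmic norm. As they note, this can fail even for stable linear filters.
- Picard [4], and Mbouandi Njiasse, Ouabo Kamkumo and Wunderlich [5], bound the error in small-noise limits.
- Krener [6] and Bonnabel and Slotine [7] prove local convergence without noise.

With noise present, such bounds do not give $\Delta_t\to0$. For linear drifts, forgetting is classical; see [8]. To my knowledge, [1] is still the strongest forgetting theorem for the nonlinear EKF at a fixed noise level, and it was not known whether (C) and $S=\rho I$ alone suffice.

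### 1.3 New results

**Theorem A (the threshold).** Let $S=\rho I$, and put
$$a=\max(\lambda,\sqrt{\rho r}),\qquad \kappa_*=\frac{a^{5/2}}{r\sqrt\rho},\qquad \theta=\frac{\lambda_{\min}(R)}{r}.$$

(i) If (C) holds and $\kappa\le\theta^{5/2}\kappa_*/(300\sqrt d)$, then the EKF forgets exponentially, and $\limsup t^{-1}\log\Delta_t\le-\theta a/4$ a.s.

(ii) There is an absolute constant $C_*$ with the following property. Let $d=1$ and let $\lambda,r,\rho>0$ be arbitrary. There is a smooth drift with $A'\le-\lambda$ and $|A''|\le C_*\kappa_*$ such that, for every pair of distinct initial conditions,
$$\liminf_{t\to\infty}\frac1t\int_0^t\min(1,\Delta_s)\,ds>0\quad\text{a.s.}$$

For $R=rI$ and $S=\rho I$, let $\kappa_c$ be the supremum of those $\kappa$ for which every drift satisfying (C) gives exponential forgetting. Adding independent Ornstein–Uhlenbeck coordinates to (ii), with diagonal initial covariances, gives a counterexample in any dimension. Hence, for all $\lambda,r,\rho$,
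$$\frac{\kappa_*}{300\sqrt d}\le\kappa_c\le C_*\kappa_*,\qquad 
\kappa_*=\begin{cases}\lambda^{5/2}r^{-1}\rho^{-1/2},&\rho r\le\lambda^2,\\ r^{1/4}\rho^{3/4},&\rho r\ge\lambda^2.\end{cases}$$
For a fixed contractive signal, forgetting therefore holds for all sufficiently weak and all sufficiently precise isotropic sensors. It can fail in between.

**Theorem B (arbitrary sensor matrices).** Assume (C), and let $B$ have any rank. Put
$$p=\frac r{2\lambda},\qquad f=\frac{\|R\|_F}{2\lambda},\qquad \gamma=\lambda-\frac p8\big(\rho-\lambda_{\min}(S)\big),$$
and assume $\gamma>0$. For $m>f\sqrt{\rho/(2\gamma)}$ and $q\ge0$, let
$$\Lambda_q=2\gamma-2\kappa m-\frac{\rho p}{m}\sqrt{\frac\tau\gamma}-\frac{q\rho p^2}{2m^2}\Big(1+\frac{\sqrt{\rho(r+\rho p^2)}}{\gamma}\Big)^2 . \tag{3}$$

(i) Almost surely, $\limsup t^{-1}\log\Delta_t\le-\Lambda_0$. For all $q>0$ and $\Lambda<\Lambda_q$, estimate (1) holds with a deterministic $t_0$ and with $\sup_s\mathbb EZ_s^n<\infty$ for every $n$.

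(ii) If $\Lambda_0>0$ for some admissible $m$, the EKF forgets exponentially. This is the case when
$$\kappa^2\rho r\tau\max(1,\rho r/\lambda^2)<\gamma^5 .$$

(iii) Suppose that (2) holds, **without** assuming $S=\rho I$. Then $\gamma>0$ and the EKF forgets exponentially. For $q=1/(4\omega)$ and a suitable $m$,
$$\Lambda_q\ge2\lambda-\kappa\tau/\lambda-\lambda\omega>\Lambda_{\rm DKT}.$$

**Theorem C (unstable signals).** Do not assume (C).

(i) Let $(F,B)$ be detectable, and let $\Pi>0$ solve $F\Pi+\Pi F^\top+R-\Pi S\Pi=0$. Such a solution exists because $R>0$ [9]. There is $\kappa_0=\kappa_0(F,B,R)>0$ such that the EKF forgets exponentially whenever
$$\sup_x\|J(x)-F\|\le\frac{\lambda_{\min}(R)}{10\|\Pi\|}\qquad\text{and}\qquad\kappa\le\kappa_0 .$$

(ii) Let $A$ be any drift with bounded Lipschitz Jacobian, and let $B_0$ be injective. The EKF with sensor $B=nB_0$ forgets exponentially for all sufficiently large $n$.

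The positive results all follow from one criterion, Proposition 2, applied in three different metrics. The metric $P^{-1}$ is classical [4, 6, 7]. The precise-sensor case of Theorem A, where $J$ may be unbounded, uses $(I+P)^{-1}$ together with a quartic correction. The counterexample uses the perturbed test function method [10]. Its mechanism is the growth of products of random shears, familiar from Furstenberg's work [11].

## 2. Preliminaries

The letters $L$ and $K$ denote continuous local martingales. The inequality $dU\le g\,dt+dL$ means that $U-\int g\,dt-L$ is nonincreasing. Constants $C$ are deterministic and independent of time.

Put $e_t=X_t-x_t$, $J_t=J(x_t)$ and $\bar J_t(z)=\int_0^1J(x_t+sz)\,ds$. Then $\|\bar J_t(z)-J_t\|\le\kappa|z|/2$, and
$$de=(\bar J(e)-PS)e\,dt+R^{1/2}dW-PB^\top dV. \tag{4}$$

In all our theorems $J+J^\top$ is bounded above. Hence $P_t\ge0$ has a deterministic bound on each bounded time interval. On such an interval, (4) gives
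$$d\sqrt{1+|e|^2}\le C\sqrt{1+|e|^2}\,dt+dL,\qquad d\langle L\rangle\le C\,dt .$$
So solutions are global, and $\mathbb E\exp(n|e_t|)$ is locally bounded in $t$ for every $n$.

**Scaling.** For $a,\ell>0$, the pair $(X_{t/a}/\ell,\ \sqrt a\,Y_{t/a})$ is a model of the same type, with EKF $(x_{t/a}/\ell,\ P_{t/a}/\ell^2)$. The parameters transform as
$$J\mapsto \frac{J(\ell\,\cdot)}a,\qquad \lambda\mapsto\frac\lambda a,\qquad \kappa\mapsto\frac{\kappa\ell}a,\qquad R\mapsto\frac R{a\ell^2},\qquad B\mapsto\frac{\ell B}{\sqrt a}. \tag{5}$$
The ratios $\kappa/\kappa_*$ and $\theta$ are unchanged. Taking $\ell=\sqrt{r/a}$, we may assume in Theorem A that
$$r=1,\qquad \max(\lambda,\sqrt\rho)=1,\qquad \kappa_*=\rho^{-1/2}. \tag{6}$$

**Lemma 1.** Let $\beta\ge0$ and $c_0,c_1,c_2,c_3>0$. Suppose that for $t\ge t_0$ a continuous adapted process $u$ satisfies $|e|^2\le u\le C(1+|e|^2)$, and that $w=u+\beta u^2$ satisfies
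$$dw\le(c_0-c_1u-c_2\beta u^2)dt+dL,\qquad d\langle L\rangle\le c_3\,u(1+\beta u)^2dt .$$
Put $\bar e=\sqrt{c_0/c_1}$ and $\nu=\sqrt{c_3}/\min(c_1,c_2)$. Then $\sup_{t\ge0}\mathbb E\exp(n|e_t|)<\infty$ for every $n$. Moreover, for $t\ge s\ge t_0$,
$$\int_s^t|e|\le C(1+|e_s|)+\bar e\,(t-s)+K_t-K_s,\qquad d\langle K\rangle\le\nu^2dt. \tag{7}$$

*Proof.* Factor
$$c_0-c_1u-c_2\beta u^2=(u_*-u)(k+c_2\beta u),$$
where $0<u_*\le\bar e^2$ and $k=c_1+c_2\beta u_*$. Define $\psi$ by $\psi(0)=0$ and
$$\psi'(u+\beta u^2)=\frac1{(\sqrt{u_*}+\sqrt u)(k+c_2\beta u)} .$$
This function is $C^1$, increasing and concave. By the Itô–Tanaka formula, $U=\psi(w)\ge0$ satisfies
$$dU\le(\bar e-\sqrt u)\,dt+dK,\qquad dK=\psi'(w)\,dL,\qquad d\langle K\rangle\le\nu^2dt .$$
The derivative of $u\mapsto\psi(u+\beta u^2)$ lies between two positive multiples of $(1+\sqrt u)^{-1}$. Hence $C^{-1}\sqrt u-C\le U\le C\sqrt u$, and integration gives (7).

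We also get $dU\le(\bar e-U/C)dt+dK$. Therefore
$$U_t\le U_{t_0}+C\bar e+\int_{t_0}^t\exp(-(t-s)/C)\,dK_s .$$
The stochastic integral has bracket at most $C\nu^2/2$, so its exponential moments are bounded uniformly in $t$. The same follows for $U_t$ and $|e_t|$. ∎

## 3. A forgetting criterion

Consider the following hypotheses. They must hold for every EKF solution from some deterministic time $t_0$ on. Only $t_0$ and the unnamed constants $C$ may depend on the initial condition.

**(H1)** $\|P_t\|\le p$ and $\|P_t\|_F\le f$.

**(H2)** There are constants $\gamma>0$, $b\ge0$ and an adapted $C^1$ symmetric matrix process $M$ with $I\le M_t\le\chi I$ such that, for all $z\in\mathbb R^d$,
$$\mathcal D_t(z):=z^\top\dot M_tz+2z^\top M_t(\bar J_t(z)-P_tS)z\le-(2\gamma-b|z|)\,z^\top M_tz .$$

**(H3)** The hypotheses of Lemma 1 hold, with resulting constants $\bar e$ and $\nu$.

**Proposition 2.** Assume (H1)–(H3). Let $m>0$ satisfy $m^2\ge\chi\rho f^2/(2\gamma)$, and put
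$$k=\frac{\sqrt\chi\,\rho p}m+2b,\qquad \Sigma=\frac{\sqrt{\chi\rho}\,p}m+k\nu,\qquad \Lambda_q=2\gamma-2\chi\kappa m-k\bar e-\frac q2\Sigma^2 .$$
Then $\limsup t^{-1}\log\Delta_t\le-\Lambda_0$ a.s. For each $q>0$, estimate (1) holds with $\Lambda=\Lambda_q$ and $\sup_s\mathbb EZ_s^n<\infty$ for all $n$. If $\Lambda_0>0$, the EKF forgets exponentially.

*Proof.* Put $\xi=\check x-x$, $D=\check P-P$ and $G=\check J_t-J_t$, so that $\|G\|\le\kappa|\xi|$. Subtracting the two sets of filter equations gives
$$d\xi=(\bar J(\xi)-PS)\xi\,dt+DS\check e\,dt+DB^\top dV,$$
$$\dot D=(\check J-\check PS)D+D(J-PS)^\top+GP+\check PG^\top .$$

*Step 1: a scalar majorant for $D$.* Letting $z\to0$ along rays in (H2) gives
$$\dot M+M(J-PS)+(J-PS)^\top M\le-2\gamma M .$$
So the transition matrix of $J-PS$ from time $s\ge t_0$ to time $t$ has norm at most $\sqrt\chi\exp(-\gamma(t-s))$. The same holds for $\check J-\check PS$.

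Fix $s\ge t_0$ and let $y$ solve
$$\dot y=-2\gamma y+2\chi\kappa|\xi|,\qquad y_s=\chi\|D_s\|_F/\min(p,f).$$
Duhamel's formula for $D$ and (H1) give $\|D_t\|\le py_t$ and $\|D_t\|_F\le fy_t$ for $t\ge s$.

*Step 2: a Lyapunov function.* Put $n^2=\xi^\top M\xi$ and $N=n^2+m^2y^2$. Then $\Delta_t\le CN_t$ and $N_s\le C\Delta_s$. Since $|\xi|\le n$ and $|M\xi|\le\sqrt\chi\,n$, Itô's formula gives
$$d(n^2)\le\big[-(2\gamma-b|\xi|)n^2+2\sqrt\chi\,\rho p\,|\check e|\,ny+\chi\rho f^2y^2\big]dt+2\xi^\top MDB^\top dV,$$
$$d(m^2y^2)\le\big[-4\gamma m^2y^2+4\chi\kappa m^2ny\big]dt .$$
Add these, and use $\chi\rho f^2\le2\gamma m^2$, $2mny\le N$ and $|\xi|\le|e|+|\check e|$. The result is $dN\le N(g\,dt+dK)$, where
$$g=-2\gamma+2\chi\kappa m+b|e|+\Big(b+\frac{\sqrt\chi\,\rho p}m\Big)|\check e|$$
and $dK=\mathbf 1_{N>0}\,2N^{-1}\xi^\top MDB^\top dV$. The same inequality $2mny\le N$ gives $d\langle K\rangle\le\chi\rho p^2m^{-2}dt$.

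The ratio of $N$ to $\exp(\int g+K-\frac12\langle K\rangle)$ is nonincreasing. Applying (7) to both filters, we obtain
$$\Delta_t\le Z_s\,\Delta_s\exp\big(-\Lambda_0(t-s)+L_t-L_s\big),$$
with $Z_s=C\exp(C|e_s|+C|\check e_s|)$ and $d\langle L\rangle\le\Sigma^2dt$.

*Step 3: conclusion.* The almost sure bound follows because $L_t/t\to0$. Estimate (1) follows from
$$\mathbb E[\exp(q(L_t-L_s))\mid\mathcal G_s]\le\exp(q^2\Sigma^2(t-s)/2).$$
By Lemma 1, all moments of $Z_t$ and $\Delta_t$ are bounded in time.

If $\Lambda_0>0$, then $\Lambda_{q_0}>0$ for all small $q_0>0$. Given $q$, choose such a $q_0<q$. Then
$$\mathbb E\Delta_t^q\le(\mathbb E\Delta_t^{q_0})^{1/2}(\mathbb E\Delta_t^{2q-q_0})^{1/2},$$
which decays exponentially. ∎

## 4. Proof of Theorem B

**(i)** By (C), the transition matrix of $J_t$ has norm at most $\exp(-\lambda(t-s))$. Dropping $-PSP$ in Duhamel's formula gives
$$\|P_t\|\le p+\exp(-2\lambda t)\|P_0\|,\qquad \|P_t\|_F\le f+\exp(-2\lambda t)\|P_0\|_F .$$
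So (H1) holds after an arbitrarily small increase of $p$ and $f$. All constants below are continuous in $p$ and $f$, and the conditions on $\gamma$, $m$ and $\Lambda$ are strict. We may therefore suppress this increase.

We use an elementary bound on Jordan products (compare [12]). If $0\le H_1,H_2\le I$, then
$$H_1H_2+H_2H_1=(H_1+H_2)^2-H_1^2-H_2^2\ge(H_1+H_2)^2-(H_1+H_2)\ge-\tfrac14I .$$
Applying this to multiples of $P$ and $S-\lambda_{\min}(S)I$ gives
$$PS+SP\ge-\tfrac p4(\rho-\lambda_{\min}(S))I .$$
Hence (H2) holds with $M=I$, $\chi=1$, $b=0$ and the stated $\gamma$.

For (H3), take $\beta=0$ and $u=|e|^2+\operatorname{tr}P$. The terms $\operatorname{tr}(PSP)$ from (4) and from the Riccati equation cancel, leaving
$$du\le(2\tau-2\gamma u)dt+dL,\qquad d\langle L\rangle\le4(r+\rho p^2)u\,dt .$$
Taking $c_1=c_2=2\gamma$ gives $\bar e=\sqrt{\tau/\gamma}$ and $\nu=\sqrt{r+\rho p^2}/\gamma$. Proposition 2 now gives (i), with the rates (3).

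**(ii)** The first claim is part of Proposition 2. For the second, take $m=\gamma/(2\kappa)$. Since $f^2\le r\tau/(4\gamma^2)$, the stated condition makes $m$ admissible. It also gives
$$\Lambda_0=\gamma-\frac{\kappa\rho r\sqrt\tau}{\lambda\gamma^{3/2}}>0. \tag{8}$$

**(iii)** Condition (2) gives $\rho r\le\rho\tau<\lambda^2\omega/5<\lambda^2/10$. Hence $2(\lambda-\gamma)\le\lambda\omega/40$ and $\gamma>0.99\lambda$.

Take $m=\tau/(2\lambda)$. Then $m\ge f\ge p$, and $m$ is admissible because $\sqrt{\rho/(2\gamma)}<0.51$. With $q=1/(4\omega)$ and $\rho=2\lambda\omega^2$, the last two terms subtracted in (3) are at most
$$\rho\sqrt{\tau/\gamma}\le0.45\,\lambda\omega
\qquad\text{and}\qquad
\frac{\lambda\omega}4\Big(1+\frac{\sqrt{0.1025}}{0.99}\Big)^2\le0.44\,\lambda\omega .$$
Thus $\Lambda_q\ge2\lambda-\kappa\tau/\lambda-\lambda\omega$. This exceeds $\Lambda_{\rm DKT}$ because $2(1-\frac34\omega)>\frac54$.

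The choice $m=0.3\,\tau/\lambda$ is also admissible. It gives $\Lambda_0\ge(1.98-1.2-0.375)\lambda>0$, so the EKF forgets exponentially. ∎

## 5. Proof of Theorem A(i)

Use the normalization (6). Suppose first that $\lambda=1$ and $\rho\le1$. Theorem B applies with $\gamma=1$ and $\tau\le d$. Since $\kappa\sqrt{\rho d}\le1/300$, formula (8) gives $\Lambda_0\ge1/2$.

It remains to treat $\rho=1$ and $0<\lambda\le1$. Here $S=I$, $\theta I\le R\le I$ and $\kappa\sqrt d\le\theta^{5/2}/300$. The resulting $\Lambda_0$ must not deteriorate as $\lambda\to0$.

**(H1).** Since $-P^2\le I-2P$, we have $\dot P\le(J-I)P+P(J-I)^\top+2I$. Therefore
$$\|P_t\|\le\exp(-2t)\|P_0\|+(1+\lambda)^{-1},$$
and (H1) holds with $p=1$ and $f=\sqrt d$.

**(H2).** Take $M=2(I+P)^{-1}$, so that $\chi=2$. Write $z=(I+P)\zeta$ and $\bar J=\bar J_t(z)$. Then $z^\top Mz=2\zeta^\top(I+P)\zeta$, and
$$\begin{aligned}
\tfrac12\mathcal D(z)&=-\zeta^\top\dot P\zeta+2\zeta^\top(\bar J-P)(\zeta+P\zeta)\\
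&=-\zeta^\top R\zeta+2\zeta^\top\bar J\zeta-2\zeta^\top P\zeta-|P\zeta|^2+2\zeta^\top(\bar J-J)P\zeta .
\end{aligned}$$
By (C), $\zeta^\top\bar J\zeta\le0$. Consequently
$$\mathcal D(z)\le-\theta\,z^\top Mz+2\kappa|z|\,|\zeta|\,|P\zeta|. \tag{9}$$
Since $2|\zeta||P\zeta|\le|\zeta|^2+|P\zeta|^2\le\frac12z^\top Mz$, hypothesis (H2) holds with $\gamma=\theta/2$ and $b=\kappa/2$.

**(H3).** Put $\beta=\kappa^2/(16\theta)$. The inequality $s^2/(1+s)^2\le s/4$ for $s\ge0$ gives $|P\zeta|^2\le\frac14z^\top Pz$. Young's inequality in (9) then yields
$$\mathcal D(z)\le-\theta z^\top Mz+\theta|\zeta|^2+\frac{\kappa^2}\theta|z|^2|P\zeta|^2\le-\frac\theta2|z|^2+4\beta|z|^2z^\top Pz .$$
The noise in (4) has covariance $R+P^2\le2I$. Itô's formula gives
$$d(e^\top Me)\le\big[4d-\tfrac\theta2|e|^2+4\beta|e|^2e^\top Pe\big]dt+dL^1,$$
$$d|e|^4\le\big[12d\,|e|^2-4\lambda|e|^4-4|e|^2e^\top Pe\big]dt+dL^2 .$$

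In $w=e^\top Me+\beta|e|^4$, the terms containing $e^\top Pe$ cancel. Define $u\ge0$ by $u+\beta u^2=w$. Then $|e|^2\le u\le2|e|^2$. Since $12d\beta\le\theta/4$,
$$dw\le\big(4d-\tfrac\theta8u-\lambda\beta u^2\big)dt+dL,\qquad d\langle L\rangle\le32\,u(1+\beta u)^2dt .$$
So (H3) holds with $\bar e=\sqrt{32d/\theta}$, which does not depend on $\lambda$.

**Conclusion.** Take $m=32\sqrt d\,\theta^{-3/2}$, which satisfies $m^2\ge2d/\theta$. Proposition 2 applies with
$$\Lambda_0=\theta-4\kappa m-\Big(\frac{\sqrt2}m+\kappa\Big)\bar e\ \ge\ \frac{3\theta}4-134\,\kappa\sqrt d\,\theta^{-3/2}\ \ge\ \frac\theta4 .$$
Undoing the time change multiplies the rate by $a$. ∎

## 6. Proof of Theorem C

**(i)** Put $r_0=\lambda_{\min}(R)$, $g_0=r_0/\|\Pi\|$, and
$$\mathcal L_tH=(J_t-\Pi S)H+H(J_t-\Pi S)^\top .$$
Since $(P-\Pi)S(P-\Pi)\ge0$, we have $\dot P\le\mathcal L_tP+R+\Pi S\Pi$. The hypothesis $\|J-F\|\le g_0/10$ gives
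$$\mathcal L_t\Pi=-R-\Pi S\Pi+(J_t-F)\Pi+\Pi(J_t-F)^\top\le-\tfrac45(R+\Pi S\Pi)\le-\tfrac45g_0\Pi .$$
So $(\frac54+C\exp(-\frac45g_0t))\Pi$ is a supersolution of the linear inequality for $P$. By Duhamel's formula it dominates $P_t$ when $C$ is large. Thus (H1) holds with $p=\frac32\|\Pi\|$ and $f=p\sqrt d$.

From then on, $\|J_t-P_tS\|\le c:=\|F\|+g_0/10+\rho p$. Write the Riccati equation as
$$\dot P=(J-PS)P+P(J-PS)^\top+R+PSP .$$
Duhamel's formula on $[t-1,t]$ gives $P_t\ge r_0\exp(-2c)I$ after one more unit of time.

Take $M=pP^{-1}$ and $\chi=p\exp(2c)/r_0$. With $\zeta=P^{-1}z$, we have $|z|\le p|\zeta|$ and $\|\bar J-J\|\le g_0/5$. Hence
$$\mathcal D(z)=p\big[-\zeta^\top R\zeta-z^\top Sz+2\zeta^\top(\bar J-J)z\big]\le-\tfrac25r_0p|\zeta|^2\le-\frac{2r_0}{5p}\,z^\top Mz .$$
This is (H2) with $\gamma=r_0/(5p)$ and $b=0$.

For $u=e^\top Me$, equation (4) now gives
$$du\le\big(\chi(\tau+\rho f^2)-2\gamma u\big)dt+dL,\qquad d\langle L\rangle\le4\chi(r+\rho p^2)u\,dt,$$
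which is (H3). All these constants depend only on $(F,B,R)$.

In Proposition 2, fix an admissible $m$ so large that $k\bar e\le\gamma/2$, and put $\kappa_0=\gamma/(4\chi m)$. Then $\Lambda_0\ge\gamma$ whenever $\kappa\le\kappa_0$.

**(ii)** Apply (5) with $a=n$ and $\ell=n^{-1/2}$. The new model has sensor $B_0$ and noise covariance $R$. Its Jacobian is bounded by $\sup\|J\|/n$ and has Lipschitz constant $\kappa n^{-3/2}$. The pair $(0,B_0)$ is detectable, so (i) applies for large $n$. ∎

## 7. The counterexample: proof of Theorem A(ii)

Use the normalization (6), so that $r=1$ and $\lambda,\rho\le1$. The filter depends on the observations only through $B^\top Y$, so we may take $B=\sqrt\rho$.

### Step 1. The drift

Put $\sigma=100$. Fix a smooth 1-periodic function $h$ with
$$h(0)=0,\qquad h'\le1,\qquad \int_0^1h'^2=\sigma^4/16 .$$
For example, take $h'=1-\varphi$, where $\varphi$ is a smooth periodic probability density with $\int_0^1\varphi^2=1+\sigma^4/16$. Periodicity and the first two conditions give $|h|\le1$.

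For $0<\varepsilon\le1$, define
$$A(x)=-2x+\varepsilon\sqrt\rho\;h\Big(\frac x{\varepsilon\sqrt\rho}\Big).$$
Then $A'\le-1\le-\lambda$ and $|A''|\le\varepsilon^{-1}\|h''\|_\infty\,\kappa_*$. It suffices to prove the claim for one $\varepsilon$ that does not depend on $\rho$.

In this section, $C$, $c$ and the constants in $O(\cdot)$ are absolute. In particular, they do not depend on $\varepsilon$ or $\rho$.

### Step 2. A priori bounds

Put $y=x/\sqrt\rho$, $\phi=y/\varepsilon$ and $\eta=\sqrt\rho\,e$. Unless indicated otherwise, $h$ and its derivatives are evaluated at $\phi_t$. The EKF becomes
$$dy=\mu\,dt+P\,dV,\qquad \mu=-2y+\varepsilon h+P\eta,\qquad \dot P=(2h'-4)P+1-\rho P^2 .$$
We have $\dot P\le1-2P$, and $\dot P\ge1-CP$ while $P\le1$. Hence $c\le P,\check P\le1$ after a deterministic time $t_0$. We work on $t\ge t_0$.

Put $T=(1+e^2+y^2)^{1/2}$. The drift of $e^2$ is at most $2-2e^2$, and that of $y^2$ is at most $2+e^2-2y^2$. Thus
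$$d(T^2)\le(5-T^2)dt+dL,\qquad d\langle L\rangle\le CT^2dt .$$
The exponential supermartingale inequality shows that $\sup_t\big(L_t-\frac12\int_{t_0}^tT^2\big)<\infty$ a.s. Consequently $T_t^2+\frac12\int_{t_0}^tT^2-5t$ is a.s. bounded above, and
$$\frac{T_t}t\to0,\qquad \limsup_{t\to\infty}\frac1t\int_{t_0}^tT^2\le10\qquad\text{a.s.} \tag{10}$$
The same holds for the second filter.

### Step 3. The difference of two filters

Put $\xi=\check y-y$, $D=\check P-P$ and $\delta=\min(1,|\xi|+|D|)$.

On the whole half-line $t\ge0$, the drift and diffusion coefficients of $(\xi,D)$ are bounded by a continuous adapted process times $|\xi|+|D|$. By Itô's formula, $\log(\xi^2+D^2)$ cannot reach $-\infty$ in finite time. Since the initial conditions differ, $(\xi,D)$ never vanishes.

Let $\alpha_1=2+\rho\check P$ and $\alpha_2=4+\rho(P+\check P)$. Both lie in $[0,6]$. Using $\check\eta=\eta-\rho\xi$, $|D|\le\delta$ and Taylor's formula, we get
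$$d\xi=\big[(h'-\alpha_1)\xi+\eta D+O(\varepsilon^{-1}\delta|\xi|)\big]dt+D\,dV,$$
$$\dot D=(2h'-\alpha_2)D+\frac{2P}\varepsilon h''\,\xi+O(\varepsilon^{-2}\delta|\xi|).$$

To remove the singular term, put $g=4\varepsilon h/P=O(\varepsilon)$. By Itô's formula,
$$dg=\Big[\frac{2P}\varepsilon h''+\frac{4\mu}Ph'+O(\varepsilon)\Big]dt+4h'\,dV .$$
Define
$$v=(v_1,v_2)=\big(\xi,\ (D-g\xi)/\sigma\big).$$
Then $|v|$ is comparable to $|\xi|+|D|$. Write $\mathcal R=\varepsilon T+\varepsilon^{-2}\delta$. Since $d\langle g,\xi\rangle=4h'D\,dt$, we obtain
$$\begin{aligned}
dv_1&=\big[(h'-\alpha_1)v_1+\sigma\eta v_2+O(\mathcal R|v|)\big]dt+\big[\sigma v_2+O(\varepsilon|v|)\big]dV,\\
dv_2&=\Big[-(2h'+\alpha_2)v_2-\frac{4\mu}{\sigma P}h'v_1+O(\mathcal R|v|)\Big]dt+\Big[-\frac4\sigma h'v_1+O(\varepsilon|v|)\Big]dV .
\end{aligned} \tag{11}$$

### Step 4. A logarithmic Lyapunov function

Let
$$\Psi(v)=\tfrac14\log(v_1^4+v_1^2v_2^2+v_2^4),$$
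and denote its partial derivatives by subscripts. With $\mathsf s=v_1^4+v_2^4$ and $\mathsf m=v_1^2v_2^2$, direct differentiation gives
$$v_2^2\Psi_{11}+v_1^2\Psi_{22}=\frac{2\mathsf s^2+6\mathsf s\mathsf m-8\mathsf m^2}{4(\mathsf s+\mathsf m)^2}=\frac13+\frac{(\mathsf s+7\mathsf m)(\mathsf s-2\mathsf m)}{6(\mathsf s+\mathsf m)^2}\ge\frac13 ,$$
because $\mathsf s\ge2\mathsf m$. The quantities $v_1\Psi_1$ and $v_2\Psi_2$ are nonnegative and sum to $1$. Also $|v_2\Psi_1|\le1$.

By (11) and Itô's formula, $\Psi(v)$ has a bounded diffusion coefficient, and its drift is
$$\frac{\sigma^2}2(v_2^2\Psi_{11}+v_1^2\Psi_{22})-\alpha_1v_1\Psi_1-\alpha_2v_2\Psi_2+\sigma\eta v_2\Psi_1+\Omega+O(\mathcal R),$$
where
$$\Omega=h'\,(v_1\Psi_1-2v_2\Psi_2-4v_1v_2\Psi_{12})-h'\,\frac{4\mu}{\sigma P}v_1\Psi_2+\Big(h'^2-\frac{\sigma^4}{16}\Big)\frac8{\sigma^2}v_1^2\Psi_{22}.$$
Since $|\eta|\le T\le T^2$, this drift is at least
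$$\frac{\sigma^2}6-6-\sigma T^2+\Omega-C(\varepsilon T^2+\varepsilon^{-2}\delta). \tag{12}$$

### Step 5. The oscillating terms average out

Each of the three terms of $\Omega$ has the form $k(\phi)P^2Q$. Here $k$ is smooth and periodic with mean zero, and
$$Q=G(v)/P^2\qquad\text{or}\qquad Q=\mu\,G(v)/P^3,$$
where $G$ is smooth away from $0$ and homogeneous of degree zero.

The equations (4) and (11), Step 2 and the product rule give the following bounds.

| Process | Size | Drift | Diffusion coefficients |
|---|---|---|---|
| $G(v)/P^j$, $j=2,3$ | $O(1)$ | $O(T+\varepsilon^{-2}\delta)$ | $O(1)$ |
| $\mu$ | $O(T)$ | $O(T+\varepsilon^{-1})$ | $O(1)$ |
| $Q$ | $O(T)$ | $O(\varepsilon^{-1}T^2+\varepsilon^{-2}\delta T)$ | $O(T)$ |

Because $k$ has mean zero, there is a smooth periodic function $H$ with $H''=2k$. Then
$$d\big(\varepsilon^2H(\phi)\big)=k(\phi)P^2dt+\varepsilon H'(\phi)(\mu\,dt+P\,dV).$$
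Apply the product rule again, and use $\delta T\le\varepsilon T^2+\varepsilon^{-2}\delta$. This gives
$$k(\phi)P^2Q\,dt=d\big(\varepsilon^2H(\phi)Q\big)+O(\varepsilon T^2+\varepsilon^{-2}\delta)\,dt+dL,\qquad d\langle L\rangle\le CT^2dt. \tag{13}$$

### Step 6. Conclusion

Integrate (12), and apply (13) to each term of $\Omega$. For an absolute constant $C_1\ge1$,
$$\Psi(v_t)-\Psi(v_{t_0})\ge-C(T_t+T_{t_0})+\int_{t_0}^t\Big[\frac{\sigma^2}6-6-(\sigma+C_1\varepsilon)T^2-\frac{C_1}{\varepsilon^2}\,\delta\Big]ds+L_t,$$
where $\langle L\rangle_t\le C\int_{t_0}^tT^2$.

By (10), $L_t/t\to0$ a.s. Also $\Psi(v_t)\le|v_t|\le C(T_t+\check T_t)$, which is $o(t)$ a.s. Dividing by $t$ and using (10) once more,
$$\frac{C_1}{\varepsilon^2}\,\liminf_{t\to\infty}\frac1t\int_{t_0}^t\delta_s\,ds\ \ge\ \frac{\sigma^2}6-6-10\sigma-10C_1\varepsilon\qquad\text{a.s.}$$
With $\sigma=100$ and $\varepsilon=1/C_1$, the right side exceeds $600$.

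Finally, $\Delta=\rho\xi^2+D^2$, so $\min(1,\Delta)\ge\rho\delta^2/2$. Jensen's inequality gives the claim in the normalized model. Undoing the scaling changes $\Delta$ by at most a constant factor. Theorem A(ii) follows with $C_*=C_1\|h''\|_\infty$. ∎

## 8. Remaining questions

The two bounds on $\kappa_c$ differ by a factor of order $\sqrt d$, and I do not know the true dependence on the dimension. For strong anisotropic sensors, where $\gamma\le0$ in Theorem B, the only result here is Theorem C, which also restricts the oscillation of $J$.
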